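\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\re}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Entropy production via the Jacobi equation]{Entropy production in thermostats via the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dairbekov and Paternain proved that a Gaussian thermostat whose external field $E$ has no global potential produces entropy in two situations: when it is close to an Anosov magnetic flow, and when its Weyl sectional curvatures satisfy $K_w(\sigma)+\frac14|E_\sigma|^2<0$. We deduce both theorems from one identity, which follows in a few lines from Cartan's formula and the Jacobi equation. The proof uses neither linear response theory nor the calculus of semibasic tensors. It gives the first theorem on a full $C^1$ neighbourhood of $E=0$. It also shows that a thermostat with $K_w\le 0$ preserves a smooth volume only if $E$ has a global potential.
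\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. We study a particle moving on $M$ at unit speed according to
\begin{equation}\label{motion}
\nabla_{\dot\gamma}\dot\gamma=Y(\gamma,\dot\gamma),\qquad
Y(x,v):=E-\langle E,v\rangle v+\F v .
\end{equation}
The \emph{external field} $E$ is a smooth vector field. The \emph{Lorentz force} $\F$ is a smooth skew-symmetric endomorphism of $TM$ whose 2-form $\langle\F\,\cdot,\cdot\rangle$ is closed. The resulting flow $\phi=\phi_{E,\F}$ on the unit sphere bundle $\pi:SM\to M$ is a \emph{Gaussian thermostat}, and the magnetic flow $\phi_{0,\F}$ is the system at equilibrium.

Write $X$ for the generator of $\phi$, $\mu$ for the Liouville measure, and $\theta$ for the 1-form dual to $E$. We also write $\theta$ for the function $\langle E,v\rangle$ on $SM$, but $d\theta$ always means the 2-form on $M$. The field $X$ is the geodesic vector field plus the vertical field $Y$. On each sphere $S_xM$, the latter is the gradient of the linear function $\theta$ plus an infinitesimal rotation. Hence
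\begin{equation}\label{div}
L_X\mu=-(n-1)\,\theta\,\mu .
\end{equation}

An ergodic invariant probability measure $\rho$ is an \emph{SRB state} if its entropy $h_\rho$ equals the sum of its positive Lyapunov exponents. Its \emph{entropy production} is minus the sum of all the exponents:
\[
e(\rho)=(n-1)\int_{SM}\theta\,d\rho .
\]
Ruelle \cite{Ru} observed that $e(\rho)\ge0$. If $E$ has a global potential, that is, if $\theta=df$ for a function $f$ on $M$, then $\theta=X(f\circ\pi)$ on $SM$ and $e(\rho)=0$. The problem is the converse, which determines the hyperbolic thermostats that are dissipative.

For closed $\theta$, the first results are due to Bonetto, Gentile and Mastropietro \cite{BGM} and to Wojtkowski \cite{W1}. Dairbekov and Paternain treated arbitrary fields, first on surfaces \cite{DP1} and then in all dimensions \cite{DP2}. Our purpose is to give a short common proof of Theorems A and B of \cite{DP2}.

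\medskip
\noindent{\bf Theorem A.} {\it Suppose that $\phi_{0,\F}$ is Anosov. There is $\varepsilon>0$ such that, whenever $\|E\|_{C^1}<\varepsilon$, the flow $\phi_{E,\F}$ is Anosov and an SRB state $\rho$ of it has $e(\rho)=0$ if and only if $E$ has a global potential.}
\medskip

In \cite{DP2} this is proved along each line $s\mapsto sE$, for $|s|$ below a threshold depending on $E$. Here $\varepsilon$ depends only on the metric and on $\F$.

The second theorem is non-perturbative. For a 2-plane $\sigma$ with orthonormal basis $\{v,y\}$, the sectional curvature of the Weyl connection of $E$ is
\begin{equation}\label{Kw}
K_w(\sigma)=K(\sigma)-\langle\nabla_vE,v\rangle-\langle\nabla_yE,y\rangle-|E|^2+|E_\sigma|^2,
\end{equation}
where $K$ is the Riemannian sectional curvature and $E_\sigma$ is the component of $E$ in $\sigma$; see \cite{W2}.

\medskip
\noindent{\bf Theorem B.} {\it Suppose that $\F=0$ and $K_w(\sigma)+\frac14|E_\sigma|^2<0$ for all $\sigma$. Then an SRB state $\rho$ has $e(\rho)=0$ if and only if $E$ has a global potential.}
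\medskip

We know of no proofs for $n\ge3$ other than those of \cite{DP2}, where the two theorems are handled by different methods. Theorem A is obtained there by differentiating SRB states, identifying the second derivative of the entropy production with a variance, and invoking the solution of the cohomological equation for Anosov magnetic flows \cite{DP3}. That solution rests in turn on a magnetic Pestov identity, an index form on closed orbits and the non-negative Liv\v sic theorem. Theorem B is obtained from a second Pestov identity, derived through several pages of semibasic tensor calculus.

We keep from \cite{DP2} the observation that $e(\rho)=0$ yields a smooth solution of $Xu=\theta$, and then consider the 1-form
\[
\beta=du-\pi^*\theta .
\]
It annihilates $X$, and its exterior derivative does not involve $u$. So Cartan's formula says that $\beta$ solves the dual Jacobi equation with source term $-d\theta(v,\cdot)$. On each sphere $S_xM$ this source is an infinitesimal rotation. It therefore drops out of the energy identity, even after multiplication by an arbitrary function of $u$. The weight $e^{(n-2)u}$ also removes the friction term, and what remains (Lemma \ref{identity}) gives both theorems.

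The results we quote are classical facts on Anosov flows, listed in \S\ref{anosov}, Wojtkowski's criterion for the Anosov property, and the transversality of the weak bundles of an Anosov magnetic flow to the vertical. The original proofs use all of these too, the last one through \cite{DP3}.

Several ingredients have precedents. Lemma \ref{identity} is an identity of Pestov type, as in \cite{CS,DS}, and a weight built from $u$, namely the invariant density $e^{(n-1)u}$, already appears in \cite{DP2}. Our form of the Jacobi equation is Wojtkowski's \cite{W2} when $\F=0$; for the magnetic correction of the covariant derivative see \cite{AMT,Be}. Riccati equations are combined with Pestov identities in \cite{SU,DS}. On surfaces, the operator $\cR_U$ below is the modified curvature of \cite{JP,MP}. Also on surfaces, Echevarr\'ia Cuesta and Marshall Reber \cite{EM} study the dual Jacobi equation and make this curvature negative when the Green bundles are transverse. What we add is the derivation through $\beta$, the choice of weight, and the use of a single open condition for both theorems. Theorem C of \cite{DP2}, on generalized thermostats on surfaces, concerns different flows and is not treated here.

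\section{Zero entropy production}

In this section we reduce Theorems A and B to statements about the equation $Xu=\theta$. Those statements are proved in Section \ref{coh}.

\subsection{Anosov thermostats}\label{anosov}
Let $\phi$ be Anosov, with splitting $\re X\oplus E^s\oplus E^u$. Let $j^s$ and $j^u$ be the derivatives at $t=0$ of the logarithms of the Jacobians of $d\phi_t$ on $E^s$ and $E^u$. These functions are H\"older continuous. By the spectral decomposition, every ergodic measure is carried by a basic set. We use three further facts.

\begin{enumerate}
\item[(a)] The pressure of $-j^u$ on a basic set is at most $0$, and it equals $0$ exactly when the set is an attractor \cite[\S4 and Theorem 5.6]{BR}.
\item[(b)] For a transitive Anosov flow, two H\"older functions with the same pressure and the same equilibrium state have the same integral over every closed orbit (\cite[Theorem 1.28]{Bo}, carried over to flows by \cite[\S3]{BR}).
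\item[(c)] For a transitive Anosov flow, a smooth function with zero integral over every closed orbit equals $Xu$ for some smooth $u$ \cite{LMM}.
\end{enumerate}

The following argument is that of \cite[Lemma 3.1]{DP2}.

\begin{Lemma}\label{reduction}
If an Anosov thermostat has an SRB state $\rho$ with $e(\rho)=0$, then $Xu=\theta$ for some $u\in C^\infty(SM)$.
\end{Lemma}

\begin{proof}
The hypotheses say that $h_\rho=\int j^u\,d\rho=-\int j^s\,d\rho$. Apply (a), for $\phi_t$ and for $\phi_{-t}$, to the basic set $\Lambda$ carrying $\rho$. We find that $-j^u$ and $j^s$ both have pressure zero on $\Lambda$, that $\rho$ is an equilibrium state of both, and that $\Lambda$ is an attractor for both directions of time. Thus $\Lambda$ contains the stable and unstable manifolds of its points, so it is open. Since $SM$ is connected, $\Lambda=SM$ and $\phi$ is transitive.

By (b), the integral of $j^u+j^s$ over a closed orbit of period $T$ vanishes. This integral is $\log|\det d\phi_T|$, which equals $-(n-1)\int_0^T\theta\,dt$ by \eqref{div}. Now apply (c).
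\end{proof}

\subsection{Proof of Theorem A}
The Anosov property is $C^1$ open, so $\phi_{E,\F}$ is Anosov when $\|E\|_{C^1}$ is small. If $e(\rho)=0$, then $\theta$ is exact by Lemma \ref{reduction} and Theorem \ref{near}. The converse was noted in the introduction. \qed

\subsection{Proof of Theorem B}
Wojtkowski showed that the hypothesis of Theorem B implies that $\phi$ is Anosov \cite[beginning of \S5]{W2}. If $e(\rho)=0$, then $\theta$ is exact by Lemma \ref{reduction} and Theorem \ref{weyl}. The converse holds as before. \qed

\section{Jacobi equation and cohomological equation}\label{coh}

\subsection{The Jacobi equation}
Let $N\to SM$ be the bundle with fibre $v^\perp$ at $(x,v)$, and let $P$ be the orthogonal projection onto $N$. A prime denotes the covariant derivative along a solution of \eqref{motion}, so that $v'=Y$. For a section $s$ of $N$ along an orbit, put
\[
Ds:=Ps'-\Phi s,\qquad\text{where }\Phi:=\tfrac12P\F|_N .
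\]
Since $\Phi$ is skew-symmetric, $D$ is compatible with the inner product. It acts on sections of $N$ over $SM$ orbit by orbit, and on endomorphisms of $N$ by the Leibniz rule.

A vector $\xi\in T_{(x,v)}SM$ determines the Jacobi field $J(t)=d\pi(d\phi_t\xi)$, and we identify $d\phi_t\xi$ with $(J,J')$. This is the usual splitting into horizontal and vertical parts. In particular $J'\perp v$ and $X=(v,Y)$. Set
\[
a:=\langle J,v\rangle,\qquad y:=J-av,\qquad p:=J'-aY,\qquad z:=p+(\theta-\Phi)y .
\]
The map $\xi\mapsto(y,z)$ identifies $T(SM)/\re X$ with $N\oplus N$. A vertical vector $(0,J')$ has $y=0$ and $z=J'$.

\begin{Lemma}\label{jacobi}
There is a smooth endomorphism $\cR$ of $N$ such that, for every $\xi$,
\begin{equation}\label{jac}
Dy=z-\theta y,\qquad Dz=-\cR y .
\end{equation}
For fixed $\F$, the map $E\mapsto\cR$ is continuous from $C^1$ to $C^0$. If $\F=0$ and $\{v,y\}$ is an orthonormal basis of $\sigma$, then $\langle\cR y,y\rangle=K_w(\sigma)$.
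\end{Lemma}

\begin{proof}
We have $Py'=p$, hence $Dy=p-\Phi y=z-\theta y$.

Adding a multiple of $X$ to $\xi$ does not change $y$, $p$ or $z$. So in proving the second equation at a given instant we may assume that $a=0$ at that instant. Then $J=y$, $J'=p$ and $a'=\langle y,Y\rangle$. Linearizing \eqref{motion} and projecting onto $N$ gives
\[
PJ''+R(y,v)v=P\nabla_yE+(\nabla_y\F)v-\theta p+2\Phi p ,
\]
where $R$ is the Riemann tensor. Therefore
\[
Dp=PJ''-a'Y-\Phi p=-Sy-(\theta-\Phi)p,
\]
with
\[
Sy:=R(y,v)v-P\nabla_yE-(\nabla_y\F)v+\langle y,Y\rangle Y .
\]
In $Dz=Dp+(X\theta-D\Phi)y+(\theta-\Phi)(p-\Phi y)$ the terms in $p$ cancel. This proves \eqref{jac} with
\[
\cR=S-X\theta+D\Phi+(\theta-\Phi)\Phi ,
\]
and the continuity is clear from this formula. If $\F=0$, then $\Phi=0$ and $X\theta=\langle\nabla_vE,v\rangle+|E|^2-\theta^2$. Since in that case $\langle y,Y\rangle^2+\theta^2=|E_\sigma|^2$, the quantity $\langle\cR y,y\rangle$ is \eqref{Kw}.
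\end{proof}

For a field $U$ of symmetric endomorphisms of $N$, differentiable along the flow, define
\[
\cR_U:=\cR+DU+U^2-\theta U .
\]
By \eqref{jac}, if the graph $\{z=Uy\}$ is invariant under the flow, then $U$ solves the Riccati equation $\cR_U=0$. We write $\cR_U<0$ if $\langle\cR_Uy,y\rangle<0$ for all nonzero $y\in N$.

\subsection{The integral identity}
Rotations preserve the measure of a sphere. Hence, for a skew-symmetric map $C$ of $T_xM$ and a smooth function $f$ on $S_xM$,
\begin{equation}\label{rot}
\int_{S_xM}df_v(Cv)\,dv=0 .
\end{equation}

Suppose now that $u\in C^\infty(SM)$ satisfies $Xu=\theta$. Then $\beta=du-\pi^*\theta$ annihilates $X$, so there are smooth sections $A$ and $Z$ of $N$ with
\[
\beta(\xi)=\langle A,y\rangle+\langle Z,z\rangle .
\]
Evaluating on vertical vectors shows that $Z$ is the gradient of $u$ along the spheres $S_xM$.

\begin{Lemma}\label{identity}
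Let $\nu=e^{(n-2)u}\mu$. For every smooth symmetric $U$,
\begin{equation}\label{main}
\int_{SM}|A+UZ|^2\,d\nu=\int_{SM}\langle\cR_UZ,Z\rangle\,d\nu .
\end{equation}
Consequently, if $\cR_U<0$ for some such $U$, then $\theta$ is exact.
\end{Lemma}

\begin{proof}
Cartan's formula gives $L_X\beta=-i_X\pi^*d\theta$. Differentiating $\beta(d\phi_t\xi)$ with the help of \eqref{jac}, we obtain
\[
\langle DA-\theta A,y\rangle-\langle Z,\cR y\rangle+\langle DZ+A,z\rangle=-d\theta(v,y).
\]
At any given point $y$ and $z$ are arbitrary. Taking first $y=0$, and then $y=Z$ and $z=0$, we get
\[
DZ=-A,\qquad \langle DA-\theta A,Z\rangle=\langle\cR Z,Z\rangle-d\theta(v,Z).
\]
By the Leibniz rule, the function $h=\langle A+UZ,Z\rangle$ then satisfies
\begin{equation}\label{point}
Xh-\theta h=-|A+UZ|^2+\langle\cR_UZ,Z\rangle-d\theta(v,Z).
\end{equation}

We integrate \eqref{point} against $\nu$. From \eqref{div} and $Xu=\theta$ we have $L_X\nu=-\theta\nu$, so $(Xh-\theta h)\nu=L_X(h\nu)$ has integral zero. For the last term, fix $x$, write $d\theta(v,\cdot)=\langle Cv,\cdot\rangle$ with $C$ skew-symmetric, and let $G$ be a primitive of $s\mapsto e^{(n-2)s}$. On $S_xM$,
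\[
e^{(n-2)u}\,d\theta(v,Z)=d(G\circ u)(Cv),
\]
which has integral zero by \eqref{rot}. This proves \eqref{main}.

If $\cR_U<0$, then \eqref{main} forces $Z=0$. Thus $u=f\circ\pi$ for a smooth function $f$ on $M$, and $Xu=\theta$ reads $df=\theta$.
\end{proof}

\subsection{Non-positive Weyl curvature}

\begin{Theorem}\label{weyl}
Suppose that $\F=0$ and $K_w\le0$. If $Xu=\theta$ has a smooth solution, then $\theta$ is exact.
\end{Theorem}

\begin{proof}
Take $U=0$. If $K_w<0$, which is the only case needed for Theorem B, the claim is immediate from Lemmas \ref{jacobi} and \ref{identity}.

In general \eqref{main} gives $A=0$, so $\beta$ vanishes on all vectors with $z=0$. Fix $J\in T_xM$ and consider the skew-symmetric map $Cv=\langle J,v\rangle E-\langle E,v\rangle J$. At each $v\in S_xM$ the vector $(J,J')=(J,Cv)$ has $p=-\theta y$, that is, $z=0$. Hence
\[
du(J,0)+du(0,Cv)=\langle E,J\rangle .
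\]
Average over $S_xM$. The second term disappears by \eqref{rot}. Since parallel transport is an isometry between the spheres, the first becomes $df(J)$, where $f(x)$ is the mean of $u$ over $S_xM$. So $df=\theta$.
\end{proof}

By \eqref{div}, the equation $Xu=\theta$ says that $e^{(n-1)u}\mu$ is invariant. Thus, when $\F=0$ and $K_w\le0$, a smooth invariant volume exists if and only if $E$ has a global potential. In \cite[Theorem 4.5]{DP2} this is proved assuming transitivity and $K_w(\sigma)+\frac14|E_\sigma|^2\le0$.

\subsection{Thermostats close to equilibrium}
We use the following theorem of G.~P.~Paternain and M.~Paternain \cite{PP,P}: \emph{if the magnetic flow $\phi_{0,\F}$ is Anosov, then $\re X\oplus E^s$ and $\re X\oplus E^u$ contain no nonzero vertical vector.}

\begin{Theorem}\label{near}
Suppose that $\phi_{0,\F}$ is Anosov. There is $\varepsilon>0$ such that, if $\|E\|_{C^1}<\varepsilon$ and $Xu=\theta$ has a smooth solution, then $\theta$ is exact.
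\end{Theorem}

\begin{proof}
For a fixed smooth $U$, the map $E\mapsto\cR_U$ is continuous from $C^1$ to $C^0$. By compactness and Lemma \ref{identity}, it is therefore enough to find a smooth symmetric $U$ with $\cR_U<0$ when $E=0$.

So let $E=0$. The flow preserves the restriction to $SM$ of the twisted symplectic form,
\[
\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle-\langle\F J_1,J_2\rangle
=\langle z_1,y_2\rangle-\langle y_1,z_2\rangle .
\]
Being invariant, this form vanishes on $E^s$ and on $E^u$. Their images in $N\oplus N$ are thus complementary Lagrangian subbundles, and by the theorem just quoted both are transverse to $\{y=0\}$. Hence they are the graphs of continuous symmetric fields $U_s$ and $U_u$, with $U_u-U_s$ invertible. By invariance, both fields are smooth along orbits and solve $DU+U^2+\cR=0$. Their mean $V=\frac12(U_s+U_u)$ then satisfies
\[
\cR_V=V^2-\tfrac12(U_s^2+U_u^2)=-\tfrac14(U_u-U_s)^2<0 .
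\]

It remains to smooth $V$. Note that $V$ and $DV$ are continuous. For a symmetric field $W$, let $\tau_tW$ be the pull-back of $W\circ\phi_t$ by $D$-parallel transport. Given $\delta>0$, choose a smooth symmetric $W$ with $\|W-V\|_{C^0}\le\delta^2$, and put $U=\delta^{-1}\int_0^\delta\tau_tW\,dt$. This field is smooth and symmetric. As $\delta\to0$ we have, uniformly, $U\to V$ and
\[
DU=\frac{\tau_\delta W-W}{\delta}=\frac{\tau_\delta V-V}{\delta}+O(\delta)\longrightarrow DV .
\]
Hence $\cR_U<0$ for small $\delta$.
\end{proof}

\section{Final remarks and open problems}

The same computation applies to $Xu=\vartheta$, where $\vartheta$ is an arbitrary 1-form on $M$. With $\beta=du-\pi^*\vartheta$, formula \eqref{point} holds with $d\vartheta$ in place of $d\theta$. Put $c=n/2-1$. Integrating against $\mu$ and completing the square gives
\[
\int_{SM}|A+UZ+c\,\theta Z|^2\,d\mu
=\int_{SM}\big\{\langle\cR_UZ,Z\rangle+c^2\theta^2|Z|^2\big\}\,d\mu .
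\]
So $\vartheta$ is exact whenever $\cR_U+c^2\theta^2<0$. For $\F=0$ and $U=0$ this recovers \cite[Theorem 4.3]{DP2}. With the field $U$ from the proof of Theorem \ref{near}, it applies to all $C^1$ small $E$. The case $E=0$ is the statement from \cite{DP3} on which the original proof of Theorem A depends.

In our proof of Theorem B, the term $\frac14|E_\sigma|^2$ serves only to guarantee hyperbolicity. By Lemma \ref{reduction} and Theorem \ref{weyl}, the conclusion holds for every Anosov thermostat with $\F=0$ and $K_w\le0$. We do not settle the general question left open in \cite{DP2}:

\medskip
{\it If an Anosov Gaussian thermostat in dimension $n\ge3$ has zero entropy production, must $E$ have a global potential?}
\medskip

By Lemma \ref{identity}, the answer is affirmative whenever $\cR_U<0$ has a smooth symmetric solution. The construction in Theorem \ref{near} does not supply one far from equilibrium. The operator $\cR$ need not be symmetric when $d\theta\neq0$, so even if the weak bundles are graphs, they need not be graphs of symmetric maps.

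\begin{thebibliography}{BGM}

\bibitem[AMT]{AMT} V. Assenza, J. Marshall Reber, I. Terek, {\it Magnetic flatness and E. Hopf's theorem for magnetic systems}, Comm. Math. Phys. {\bf 406} (2025).

\bibitem[Be]{Be} L.-B. Beaufort, {\it Tensor tomography and frame flow ergodicity for magnetic flows in higher dimensions}, arXiv:2604.12495.

\bibitem[BGM]{BGM} F. Bonetto, G. Gentile, V. Mastropietro, {\it Electric fields on a surface of constant negative curvature}, Ergodic Theory Dynam. Systems {\bf 20} (2000), 681--696.

\bibitem[Bo]{Bo} R. Bowen, {\it Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. {\bf 470}, Springer, 1975.

\bibitem[BR]{BR} R. Bowen, D. Ruelle, {\it The ergodic theory of Axiom A flows}, Invent. Math. {\bf 29} (1975), 181--202.

\bibitem[CS]{CS} C.B. Croke, V.A. Sharafutdinov, {\it Spectral rigidity of a compact negatively curved manifold}, Topology {\bf 37} (1998), 1265--1273.

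\bibitem[DP1]{DP1} N.S. Dairbekov, G.P. Paternain, {\it Entropy production in Gaussian thermostats}, Comm. Math. Phys. {\bf 269} (2007), 533--543.

\bibitem[DP2]{DP2} N.S. Dairbekov, G.P. Paternain, {\it Entropy production in thermostats II}, J. Stat. Phys. {\bf 127} (2007), 887--914. Numbering follows arXiv:math/0610263.

\bibitem[DP3]{DP3} N.S. Dairbekov, G.P. Paternain, {\it Rigidity properties of Anosov optical hypersurfaces}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 707--737.

\bibitem[DS]{DS} N.S. Dairbekov, V.A. Sharafutdinov, {\it Some problems of integral geometry on Anosov manifolds}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 59--74.

\bibitem[EM]{EM} J. Echevarr\'ia Cuesta, J. Marshall Reber, {\it Thermostats without conjugate points}, arXiv:2501.01923.

\bibitem[JP]{JP} D. Jane, G.P. Paternain, {\it On the injectivity of the X-ray transform for Anosov thermostats}, Discrete Contin. Dyn. Syst. {\bf 24} (2009), 471--487.

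\bibitem[LMM]{LMM} R. de la Llave, J.M. Marco, R. Moriy\'on, {\it Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation}, Ann. of Math. {\bf 123} (1986), 537--611.

\bibitem[MP]{MP} T. Mettler, G.P. Paternain, {\it Holomorphic differentials, thermostats and Anosov flows}, Math. Ann. {\bf 373} (2019), 553--580.

\bibitem[P]{P} G.P. Paternain, {\it On Anosov energy levels of Hamiltonians on twisted cotangent bundles}, Bol. Soc. Brasil. Mat. {\bf 25} (1994), 207--211.

\bibitem[PP]{PP} G.P. Paternain, M. Paternain, {\it On Anosov energy levels of convex Hamiltonian systems}, Math. Z. {\bf 217} (1994), 367--376.

\bibitem[Ru]{Ru} D. Ruelle, {\it Positivity of entropy production in nonequilibrium statistical mechanics}, J. Stat. Phys. {\bf 85} (1996), 1--23.

\bibitem[SU]{SU} V.A. Sharafutdinov, G. Uhlmann, {\it On deformation boundary rigidity and spectral rigidity of Riemannian surfaces with no focal points}, J. Differential Geom. {\bf 56} (2000), 93--110.

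\bibitem[W1]{W1} M.P. Wojtkowski, {\it Magnetic flows and Gaussian thermostats on manifolds of negative curvature}, Fund. Math. {\bf 163} (2000), 177--191.

\bibitem[W2]{W2} M.P. Wojtkowski, {\it Weyl manifolds and Gaussian thermostats}, Proc. ICM (Beijing, 2002), Vol. III, 511--523; arXiv:math/0304461.

\end{thebibliography}

\end{document}
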